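\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\M{\mathcal{M}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\io{\int_\Omega}
\allowdisplaybreaks

\begin{document}
\title{Global Regularity and Blowup for a Repulsion Keller--Segel System with a Logarithmic Sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the fully parabolic chemo-repulsion system with logarithmic sensitivity of strength $\chi$ and signal relaxation time $\gamma$. Under an explicit condition on the parameters, all solutions on any smooth bounded domain are shown to be global, classical and bounded. The condition covers $\chi\gamma\leq1$ in three dimensions and $\chi=\gamma=1$ in four, and in these cases the solutions stabilize exponentially whether or not the domain is convex. We also prove that repulsion can produce finite-time blowup. This happens in every dimension $d\geq7$ when $\chi$ is large, and in all sufficiently high dimensions as soon as $\gamma(1+\chi)>1$. Consequently, global regularity holds in all dimensions if and only if $\gamma(1+\chi)\leq1$. Global weak solutions exist for all dimensions and parameters.
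\end{abstract}

\section{Introduction}
Cells that move away from a chemical of their own production are expected to spread out. Confirming this for fully parabolic models has proved difficult. For the repulsion Keller--Segel system with constant sensitivity, classical solutions are global in two dimensions and weak solutions exist in three and four \cite{CLM}, while large-data regularity in dimensions $d\geq3$ is open \cite{CFHS,LLM}. For the related model with signal consumption, global regularity in all dimensions was recently obtained in \cite{SWY}.

This paper concerns the repulsion model with logarithmic sensitivity,
\begin{equation}\label{ks}
\begin{cases}
\rho_t-\Delta\rho=\chi\nabla\cdot(\rho\nabla\log c),\qquad&x\in\Omega,\ t>0,\\
\gamma c_t-\Delta c+c=\rho,&x\in\Omega,\ t>0,\\
\partial_\nu\rho=\partial_\nu c=0,&x\in\partial\Omega,\ t>0,\\
\rho(\cdot,0)=\rho_I,\quad c(\cdot,0)=c_I,&x\in\Omega.
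\end{cases}
\end{equation}
Here $\chi,\gamma>0$, $\Omega\subset\R^d$ is a smooth bounded domain, $d\geq2$, and
\begin{equation}\label{ini}
\rho_I\in C(\overline\Omega),\quad c_I\in C^1(\overline\Omega),\quad \partial_\nu c_I=0,\quad 0\leq\rho_I\not\equiv0,\quad c_I>0\ \text{in }\overline\Omega .
\end{equation}
Jiang \cite{J} found an energy identity for \eqref{ks}. He deduced global classical solvability for $d=2$ and weak solvability for $d=3$, and showed that on convex domains his weak solutions eventually become smooth and converge exponentially. His proofs are written for $\chi=\gamma=1$. They leave open whether singularities form when $d=3$, whether global weak solutions exist when $d=4$, and whether convexity is needed. For planar stabilization, see also \cite{CKW}.

We write $\M$ for the mean of $\rho_I$, $\lambda_1$ for the first positive Neumann eigenvalue of $-\Delta$, and $\|\cdot\|_r$ for the $L^r$ norm. Weak solutions are understood as in \cite{CLM,J}.

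\begin{definition}
A global weak solution of \eqref{ks} is a pair $\rho\geq0$, $c>0$, weakly continuous from $[0,\infty)$ to $L^1(\Omega)$, with $\nabla\rho,\nabla c,\rho\nabla\log c\in L^1(\Omega\times(0,t))$ and
\begin{gather*}
\io(\rho(t)-\rho_I)\varphi+\int_0^t\!\!\io(\nabla\rho+\chi\rho\nabla\log c)\cdot\nabla\varphi=0,\\
\gamma\io(c(t)-c_I)\varphi+\int_0^t\!\!\io\big(\nabla c\cdot\nabla\varphi+(c-\rho)\varphi\big)=0
\end{gather*}
for all $t>0$ and $\varphi\in W^{1,\infty}(\Omega)$.
\end{definition}

Our first result is on global existence.

\begin{theorem}\label{TH1}
Assume \eqref{ini}.
\begin{enumerate}[(i)]
\item If there is $\theta\in(0,1)$ such that
\begin{equation}\label{H}
d\big(\gamma\chi-(1-\gamma)\theta\big)^2<8\gamma\theta\Big(1+\frac2d-\theta\Big),
\end{equation}
then \eqref{ks} has a unique global classical solution, and it is bounded on $\Omega\times(0,\infty)$.
\item For all $d\geq2$ and $\chi,\gamma>0$, problem \eqref{ks} has a global weak solution.
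\end{enumerate}
\end{theorem}

\begin{remark}\label{cases}
Condition \eqref{H} holds in each of the following cases.
\begin{enumerate}[(a)]
\item $d\leq3$ and $\chi\gamma\leq1$. With $\theta=\frac{\chi\gamma}{1+\gamma}$ and $d=3$, it reads $\chi\gamma\frac{3\gamma+2}{\gamma+1}<\frac{10}3$.
\item $\gamma=1$ and $\chi<(1+\frac2d)\sqrt{2/d}$. Take $\theta=\frac12+\frac1d$. This includes $\chi=\gamma=1$ for $d\leq4$.
\item $\gamma(1+\chi)\leq1$, with $d$ arbitrary. Take $\theta=\frac{\gamma\chi}{1-\gamma}$.
\end{enumerate}
Whenever the indicated $\theta$ equals $1$, a slightly smaller value is used.
\end{remark}

\begin{theorem}\label{TH2}
Suppose that $\chi\gamma\leq1$ or that $\Omega$ is convex. Let $0<\mu<\min\{\lambda_1,(1+\lambda_1)/\gamma\}$. Then every bounded global classical solution satisfies, for $t\geq1$,
\[
\|\rho(t)-\M\|_\infty+\|\nabla c(t)\|_\infty\leq Ce^{-\mu t},\qquad \|c(t)-\M\|_\infty\leq Ce^{-\min\{\mu,1/\gamma\}t}.
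\]
\end{theorem}

For $\chi=\gamma=1$ this answers all three questions above. In dimensions three and four, on any smooth bounded domain, solutions are smooth for all $t>0$ and converge at the rates of \cite{J}. One might now expect global regularity for all $d,\chi,\gamma$. This is false, even for $\chi=\gamma=1$.

\begin{theorem}\label{TH3}
Let $\Omega\subset\R^d$ be a ball centered at the origin. There are numbers $d_0(\chi,\gamma)$ and $\chi_0(d,\gamma)$ with the following property. If either
\begin{enumerate}[(i)]
\item $\gamma(1+\chi)>1$ and $d\geq d_0(\chi,\gamma)$, or
\item $d\geq7$ and $\chi\geq\chi_0(d,\gamma)$,
\end{enumerate}
then there are smooth positive radial data satisfying \eqref{ini}, of any prescribed mass, whose classical solution blows up at a finite time $T$, with
\[
\liminf_{t\nearrow T}\,(T-t)\rho(0,t)>0 .
\]
\end{theorem}

Together with Remark \ref{cases}(c), this gives an exact threshold.

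\begin{corollary}
All classical solutions of \eqref{ks}--\eqref{ini} are global, in every dimension and on every smooth bounded domain, if and only if $\gamma(1+\chi)\leq1$.
\end{corollary}

We do not determine the threshold in a fixed dimension. In particular, regularity for large $\chi$ and $3\leq d\leq6$ remains open.

Let us describe the methods and their origins. Theorem \ref{TH1}(i) comes from combining
$\io\rho^pc^{\sigma-p}$ with $\io c^\sigma|\nabla\log c|^{2p}$. The first functional is standard for attraction \cite{W11,F,ZZ}, where the classical range $\chi<\sqrt{2/d}$ was enlarged in \cite{La,Le}; adding a gradient term for this purpose goes back to \cite{La}. Functionals of the second type were used for consumption models in \cite{W22}. Since our two functionals have the same homogeneity, the estimate reduces to an inequality in one real variable. Convexity is removed by means of an entropy that contains no derivatives.

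For Theorem \ref{TH3} we construct a backward self-similar solution by shooting with two parameters. The key is the identity \eqref{Lam}, whose right-hand side does not involve the signal gradient. The solution is then transferred to a ball by adjusting finitely many unstable modes. This last step follows a familiar scheme; see \cite{CZ} for the parabolic-elliptic attraction system.

Section 2 collects preliminaries. Theorems \ref{TH1} and \ref{TH2} are proved in Section 3. Section 4 constructs the self-similar solution, and Section 5 proves Theorem \ref{TH3}.

\section{Local Solutions and Preliminaries}
The letters $C$ and $\kappa$ denote large and small positive constants that may change from line to line. The next lemma is standard; see \cite[Lemma 3.1]{BBTW}, \cite{F} and \cite[Theorem 2.1, Lemma 2.1]{J}. The values of $\chi$ and $\gamma$ play no role in its proof.

\begin{lemma}\label{local}
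Under \eqref{ini}, problem \eqref{ks} has a unique maximal classical solution. It is smooth and positive on $\overline\Omega\times(0,T_{\max})$, and $\rho$ is unbounded if $T_{\max}<\infty$. Moreover,
\begin{equation}\label{mass}
\io\rho=\io\rho_I,\qquad\io(\rho-c)=e^{-t/\gamma}\io(\rho_I-c_I),\qquad c\geq c_*>0 .
\end{equation}
If the flux $\rho\nabla\log c$ is replaced by $\rho(1-\e\rho)\nabla\log c$ with $0<\e<1/\|\rho_I\|_\infty$, then the solution is global, $0<\rho<1/\e$ for $t>0$, and \eqref{mass} holds with $c_*$ independent of $\e$.
\end{lemma}

We use the notation
\[
u=\frac\rho c,\qquad q=\nabla\log c,\qquad H=\nabla^2\log c .
\]
The signal equation becomes
\begin{equation}\label{qeq}
\gamma(\log c)_t=\nabla\cdot q+|q|^2+u-1,\qquad \gamma q_t=\Delta q+2Hq+\nabla u .
\end{equation}
We need three known inequalities. First, $\partial_\nu|q|^2\leq C_\Omega|q|^2$ on $\partial\Omega$, with $C_\Omega=0$ for convex $\Omega$ \cite[Lemma 4.2]{MS}. Second, by \cite[Lemma 3.3]{W12},
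\begin{equation}\label{quartic}
\io c|q|^4\leq(2+\sqrt d)^2\io c|H|^2 .
\end{equation}
Third, by \cite[Lemma 1.3]{W10} (see also \cite[Section 2]{J}), the Neumann heat semigroup satisfies
\begin{equation}\label{heat}
\|e^{t\Delta}\nabla\cdot F\|_\infty\leq C\big(1+t^{-\frac12-\frac d{2r}}\big)e^{-\lambda_1t}\|F\|_r,\qquad 1<r<\infty,
\end{equation}
for smooth $F$ with $F\cdot\nu=0$.

\section{Global Solutions and Their Stabilization}
\subsection{Energy-Dissipation Relations}
\begin{lemma}\label{lemJ}
Let $p,\sigma\geq1$ and $J=\io c^\sigma|q|^{2p}$. Put $e=q/|q|$ (any unit vector if $q=0$) and $h=e\cdot He$. Then
\begin{multline}\label{J}
\gamma J'+\sigma J=\mathcal T+\io c^\sigma|q|^{2p-2}\Big\{-2p|H|^2-4p(p-1)|He|^2-4p(\sigma-1)|q|^2h\\
-\sigma(\sigma-1)|q|^4+\sigma u|q|^2+2p\,q\cdot\nabla u\Big\},
\end{multline}
where $\mathcal T=p\int_{\partial\Omega}c^\sigma|q|^{2p-2}\partial_\nu|q|^2$. For every $\delta>0$,
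\begin{equation}\label{bd}
\mathcal T\leq\delta\io c^\sigma|q|^{2p-2}\big(|H|^2+|q|^4\big)+C_\delta\io c^\sigma .
\end{equation}
\end{lemma}
\begin{proof}
Differentiate $J$ using \eqref{qeq}, and integrate by parts in the terms containing $\nabla\cdot q$ and $\Delta q$. This gives \eqref{J}. The trace embedding $W^{1,1}(\Omega)\to L^1(\partial\Omega)$ gives
\[
\mathcal T\leq C\int_{\partial\Omega}c^\sigma|q|^{2p}\leq C\io c^\sigma\big(|q|^{2p}+|q|^{2p+1}+|q|^{2p-1}|H|\big),
\]
and \eqref{bd} follows from Young's inequality.
\end{proof}

Take $p=\sigma=1$ and use $c\nabla u=\nabla\rho-\rho q$. Adding the entropy identity for $\rho$, we recover the relation of \cite{J}:
\begin{equation}\label{energy}
\frac d{dt}\io\Big(\rho\log\rho+\frac{\chi\gamma}2c|q|^2\Big)+\io\frac{|\nabla\rho|^2}\rho+\chi\io c|H|^2+\frac\chi2\io(\rho+c)|q|^2=\frac\chi2\mathcal T .
\end{equation}
Regularity requires $p>d/2$.

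\begin{lemma}\label{lemq}
Assume \eqref{H} and fix $t_0\in(0,T_{\max})$. There is $p>d/2$ such that $\|q(t)\|_{2p}$ is bounded on $[t_0,T_{\max})$.
\end{lemma}
\begin{proof}
By \eqref{H} we may choose $p>d/2$ such that
\[
k:=\frac{p(\gamma\chi-(1-\gamma)\theta)^2}{4\gamma\theta}-(1-\theta)<\frac1p .
\]
Put $s=(p-1)\theta$, $\sigma=p-s\in(1,p)$ and $I=\io\rho^pc^{-s}=\io c^\sigma u^p$. With $b=\nabla\log\rho$, integration by parts gives
\begin{multline*}
I'=-\io c^\sigma u^p\Big\{p(p-1)|b|^2+p\Big((p-1)\chi-s-\frac s\gamma\Big)b\cdot q+s\Big(\frac{s+1}\gamma-p\chi\Big)|q|^2\Big\}\\
-\frac s\gamma\io c^\sigma u^p(u-1).
\end{multline*}
Minimizing the braces over $b$, we obtain
\begin{equation}\label{I}
\frac\gamma sI'\leq\io c^\sigma u^p\big(k|q|^2-u\big)+I .
\end{equation}

Next we integrate by parts in the last term of \eqref{J}. With $\tau=\operatorname{tr}H-h$, the last two terms in the braces are then replaced by
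\[
-(2p-1)\sigma u|q|^2-2pu\big((2p-1)h+\tau\big).
\]
We have $|H|^2\geq h^2+\tau^2/(d-1)$ and $|He|^2\geq h^2$. Maximizing over $h$ and $\tau$, we bound the braces by
\[
\frac{p\big(2(\sigma-1)|q|^2+(2p-1)u\big)^2}{2(2p-1)}+\frac{p(d-1)}2u^2-\sigma(\sigma-1)|q|^4-(2p-1)\sigma u|q|^2 .
\]
Since $d<2p$, this is at most $E(u,|q|^2)$, where
\[
E(u,y)=p(2p-1)u^2-(2p-\sigma)\Big(uy+\frac{\sigma-1}{2p-1}y^2\Big).
\]
If a small part $\delta|H|^2$ of the Hessian term is kept aside, the same computation gives the bound
\begin{equation}\label{braces}
-\delta|H|^2+E(u,|q|^2)+C\delta(u+|q|^2)^2 .
\end{equation}

The function $\sigma\mapsto E(1/p,1)$ is convex. It vanishes at $\sigma=1$ and equals $-\frac{(p-1)^3}{p(2p-1)}$ at $\sigma=p$. Hence
\[
E(u,1)=p(2p-1)(u-u_1)(u+u_2)\qquad\text{with }u_1\geq\frac1p>k,\quad u_2>0 .
\]
Define $\beta>0$ by $\beta p(2p-1)(u_1+u_2)=u_1^p$. Since $u^p/(u+u_2)$ is increasing, we have $\beta E(u,1)\leq u^p(u-u_1)$ for all $u\geq0$. It follows that
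\[
u^p(ky-u)+\beta y^{p-1}E(u,y)
\]
is negative for $y=1$, $u>0$. It is also negative at $(u,y)=(0,1)$ and $(1,0)$. By homogeneity, it is at most $-\kappa(u^{p+1}+y^{p+1})$ for all $u,y\geq0$.

Let $Y=\frac\gamma sI+\beta\gamma J$. Combining \eqref{bd}, \eqref{I} and \eqref{braces} with $\delta$ small, and using Young's inequality, we get
\[
Y'+Y+\kappa\io c^\sigma|q|^{2p+2}\leq C\io c^\sigma .
\]
The Gagliardo--Nirenberg inequality for $c^{\sigma/2}$ and \eqref{mass} give $\io c^\sigma\leq\delta\io c^\sigma|q|^2+C_\delta$ for any $\delta>0$. As $|q|^2\leq1+|q|^{2p+2}$, we conclude that $Y'+Y\leq C$. The lemma follows because $c\geq c_*$.
\end{proof}

\subsection{Proof of Theorem \ref{TH1}}
(i) Fix $r\in(d,2p)$ and let $\frac1m=\frac1r-\frac1{2p}$. By Lemma \ref{lemq} and conservation of mass,
$\|\rho q\|_r\leq C\|\rho\|_\infty^{1-1/m}$. Duhamel's formula and \eqref{heat} show that $K=\sup_{[t_0,T]}\|\rho\|_\infty$ satisfies $K\leq C+CK^{1-1/m}$, with $C$ independent of $T<T_{\max}$. Thus $\rho$ is bounded and $T_{\max}=\infty$. The maximum principle then bounds $c$.

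(ii) We use the approximation in Lemma \ref{local}, which is that of \cite{CLM,J}. For it, \eqref{energy} holds with $\e^{-1}(1-\e\rho)\log(1-\e\rho)\in[-\rho,0]$ added to the entropy density, and with $|\nabla\rho|^2/\rho$ divided by $1-\e\rho$. By \eqref{bd} and \eqref{quartic}, for each $T$,
\[
\sup_{t\leq T}\io\rho_\e\log\rho_\e+\int_0^T\!\!\io\big(|\nabla\sqrt{\rho_\e}|^2+\rho_\e|q_\e|^2\big)\leq C(T).
\]
The Gagliardo--Nirenberg inequality bounds $\rho_\e$ in $L^{1+2/d}(\Omega\times(0,T))$. By H\"older's inequality, $\nabla\rho_\e$ and $\rho_\e q_\e=\sqrt{\rho_\e}\cdot\sqrt{\rho_\e}q_\e$ are bounded in $L^r(\Omega\times(0,T))$ for $r=\frac{d+2}{d+1}$. So $\partial_t\rho_\e$ is bounded in $L^r(0,T;(W^{1,r'})^*)$.

By the Aubin--Lions lemma, a subsequence satisfies $\rho_\e\to\rho$ in $L^r$ and a.e., for every $T$. The entropy bound and equicontinuity in $(W^{1,r'})^*$ give convergence in $C([0,T];\text{weak-}L^1)$ as well. The linear signal equation yields $c_\e\to c\geq c_*$ in $C([0,T];L^r)\cap L^r(0,T;W^{1,r})$. Along a further subsequence, $\rho_\e(1-\e\rho_\e)q_\e\to\rho\nabla\log c$ a.e., and hence weakly in $L^r$. We can now pass to the limit in the weak formulation.\qed

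\subsection{Proof of Theorem \ref{TH2}}
Since $\rho$ is bounded and $c\geq c_*$, parabolic H\"older and Schauder estimates bound all derivatives of $\rho$ and $c$ on $\overline\Omega\times[1,\infty)$. We claim that
\begin{equation}\label{fin}
\int_1^\infty\!\!\io|\nabla\rho|^2<\infty .
\end{equation}
For convex $\Omega$ this follows from \eqref{energy}. If $\chi\gamma\leq1$, a direct computation from \eqref{qeq} gives
\[
\frac d{dt}\io\rho\Big(\log\rho-\frac{\chi\gamma}{1+\gamma}\log c\Big)+\io\frac{|\nabla\rho|^2}\rho+\frac{\chi}{1+\gamma}\io\Big((1-\chi\gamma)\rho|q|^2+\rho(u-1)\Big)=0 .
\]
No boundary term appears. Since $\rho(u-1)\geq\rho-c$, claim \eqref{fin} follows from \eqref{mass}.

By \eqref{fin} and the derivative bounds, $\rho\to\M$ uniformly. By comparison $c\to\M$, so $u\to1$ uniformly. The function $F=\|\rho-\M\|_2^2+\chi\gamma\|\nabla c\|_2^2$ satisfies
\[
\frac12F'+\|\nabla\rho\|_2^2+\chi\|\Delta c\|_2^2+\chi\|\nabla c\|_2^2=\chi\io(1-u)\nabla\rho\cdot\nabla c .
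\]
Poincar\'e's inequality and $\|\Delta c\|_2^2\geq\lambda_1\|\nabla c\|_2^2$ give $F\leq Ce^{-2\mu't}$ for every $\mu'<\min\{\lambda_1,(1+\lambda_1)/\gamma\}$. Taking $\mu'>\mu$ and interpolating with the bounds on high derivatives, we obtain the first estimate. The second follows from the first and \eqref{mass}.\qed

\section{Backward Self-similar Solutions}
Throughout this section, $\gamma(1+\chi)>1$ and $n=d/2>1$.

\subsection{The Profile System}
We drop the term $c$ from the signal equation and look for solutions on $\R^d\times(-\infty,0)$ of the form
\[
\rho=|t|^{-1-\alpha}R(z),\qquad c=|t|^{-\alpha}V(z),\qquad z=\frac{|x|^2}{4|t|}.
\]
With $F=R'+\chi RV'/V$, the equations are
\begin{equation}\label{RV}
zF'+nF=(1+\alpha)R+zR',\qquad zV''+nV'=\gamma(\alpha V+zV')-R .
\end{equation}
We prescribe $V(0)=1$ and $R(0)=a$, where
\[
0\leq\alpha\leq n-1,\qquad0\leq a\leq2\gamma\alpha .
\]
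Inverting $z\frac d{dz}+n$ and applying the contraction principle gives a unique smooth solution near $z=0$. We continue it as long as $V>0$. If $R$ reaches zero, that zero is simple; from there on we set $R=0$ and solve only the second equation. The resulting $(R,V,V')$ depends continuously on $(a,\alpha)$ on compact intervals.

Put $u=R/V$, $P=V'/V$, $f=F/R$ and $j=1-f$. For $a=0$, we define $f$ from the solution of the first (linear) equation with initial value $1$. Then
\begin{align}
P'&=\frac{\gamma\alpha-u}z+\Big(\gamma-\frac nz-P\Big)P,&P(0)&=\frac{\gamma\alpha-a}n,\label{P}\\
u'&=u\big(f-(1+\chi)P\big),&u(0)&=a,\label{u}\\
f'&=\frac{1+\alpha}z+\Big(1-\frac nz-f\Big)f-\chi P(1-f),&f(0)&=\frac{1+\alpha}n.\label{f}
\end{align}
The last two equations hold up to the zero of $R$, if there is one, and $f\to-\infty$ there. With $m=zP$, equations \eqref{f} and \eqref{P} can be rewritten as
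\begin{equation}\label{jm}
zj'=n-1-\alpha-j\big(n+z(f-\chi P)\big),\qquad zm'=z\big(\gamma(\alpha+m)-u\big)-m(m+n-1).
\end{equation}
The terms containing $P$ cancel in the following identity:
\begin{equation}\label{Lam}
\big(\log(u^\chi j^{1+\chi})\big)'=\frac{(1+\chi)(nf-1-\alpha)}{zj}-f .
\end{equation}

We call a solution \emph{positive} if $R,V>0$ on $[0,\infty)$. A positive solution is a \emph{profile} if, as $z\to\infty$,
\begin{equation}\label{decay}
u+z|u'|+\sqrt z\,|P|+z|P'|=O(z^{-1/2}).
\end{equation}

\begin{lemma}\label{basic}
\begin{enumerate}[(i)]
\item We have $P<\gamma$. Also $j>0$ if $\alpha<n-1$, and $j\equiv0$ if $\alpha=n-1$.
\item The solution fails to be global if and only if $zP<1-n$ somewhere. This inequality then persists.
\item A positive solution satisfies $zP\geq-2\alpha$ and $zf\geq-2(n+2\chi\alpha)$ for $z\geq2n/\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
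Part (i) follows from \eqref{P} and \eqref{jm}. If $m<1-n$, then $zm'\leq-m(m+n-1)$, so $m$ decreases to $-\infty$ at a finite point. If this never happens, then $P$ is locally bounded, and the equations for $(R,F)$ are linear with locally bounded coefficients. This proves (ii).

Let $z\geq2n/\gamma$. If $m<-2\alpha$, then $zm'\leq m$, so $m$ eventually falls below $1-n$. This proves the first bound in (iii). For $f<0$ it gives $zf'\leq(1+|f|)(n+2\chi\alpha-z|f|)$. If the second bound failed at some point, then $f'\leq-f^2/2$ from there on, and $f$ would reach $-\infty$ at a finite point.
\end{proof}

\subsection{The Shooting Argument}
\begin{proposition}\label{shoot}
Suppose that there is no profile. Then for each $\alpha_0\in(0,n-1)$ there is a connected set of parameters $(a,\alpha)$ which meets both $\{\alpha=\alpha_0\}$ and $\{\alpha=n-1\}$, and all of whose solutions are positive.
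\end{proposition}
\begin{proof}
\emph{Step 1: a connected set.} We consider $\alpha\in[\alpha_0,n-1]$. Fix $P_1$ with $\frac1{1+\chi}<P_1<\min\{\gamma,\frac1\chi\}$. Let $\mathcal N$ be the set of parameters for which $zP<1-n$ somewhere. Let $\mathcal P$ be the set for which, at some point,
\[
P>P_1\quad\text{and}\quad u<P_1\big((\gamma-P_1)z-n\big).
\]
These two inequalities persist: $u$ is nonincreasing while $P\geq P_1$, and then \eqref{P} gives $P'>0$ at $P=P_1$. Thus $\mathcal P$ and $\mathcal N$ are disjoint and relatively open.

If $a=0$, then $P\to\gamma$, so the parameter lies in $\mathcal P$. If $a=2\gamma\alpha$, equations \eqref{P}--\eqref{f} preserve the inequalities $P<0$, $f>0$, $u\geq a$. Then $P'\leq-P^2$ for $z\geq n/\gamma$, so the parameter lies in $\mathcal N$.

We use the continuation principle of Leray and Schauder \cite{LS} in its simplest form. If a continuous function on a rectangle has opposite signs on two opposite sides, its zero set contains a connected set joining the other two sides. Apply this to $\operatorname{dist}(\cdot,\mathcal P^c)-\operatorname{dist}(\cdot,\mathcal N^c)$ in the coordinates $(a/\alpha,\alpha)$. It follows that $\Gamma=(\mathcal P\cup\mathcal N)^c$ contains a connected set $\Gamma'$ joining $\alpha=\alpha_0$ to $\alpha=n-1$.

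\emph{Step 2: a trapping region.} Put $U=u/z$. There are $\kappa_1,C_1>0$ such that, uniformly on $\Gamma$ and for large $z$,
\begin{equation}\label{Ub}
P>P_1\ \Longrightarrow\ U\geq\kappa_1,\qquad\qquad f\geq-1\ \Longrightarrow\ U\leq C_1 .
\end{equation}
The first implication comes from the definition of $\mathcal P$. For the second, note that $P$ is bounded. By \eqref{f} and \eqref{u}, we have $f\geq-2$ and $U\geq\kappa U(z)$ on an interval $[z,z+\kappa]$. Now integrate $P'\leq C-U$ over this interval.

Choose $0<j_0<j_1<\frac12$ with $1-2j_1>\chi P_1$ and $C_1^\chi j_0^{1+\chi}<\kappa_1^\chi j_1^{1+\chi}$. We claim that the following holds on $\Gamma$ for $Z$ large: if $j<j_0$ at some point beyond $Z$, then $j<j_1$ from there on, so that the solution is positive.

Otherwise there is an interval $[z',z'']\subset(Z,\infty)$ on which $j(z')=j_0\leq j\leq j_1=j(z'')$. Since $j'(z'')\geq0$, equation \eqref{jm} gives
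\[
\chi P(z'')\geq1-j_1-\frac n{Zj_1}>\chi P_1 .
\]
By \eqref{Ub}, the quantity $U^\chi j^{1+\chi}$ is therefore larger at $z''$ than at $z'$. But by \eqref{Lam}, its logarithmic derivative on $[z',z'']$ is at most $\frac{(1+\chi)n}{Zj_0}-\frac12<0$. This proves the claim.

Let $\Gamma_1\subset\Gamma$ be the set where $R$ has a zero, and $\Gamma_2\subset\Gamma$ the set where $j<j_0$ at some point beyond $Z$. These sets are disjoint and open in $\Gamma$, and $\Gamma_2$ contains $\Gamma\cap\{\alpha=n-1\}$. It remains to show that every other point of $\Gamma$ gives a profile. By hypothesis there are then no such points, and so $\Gamma'\subset\Gamma_2$.

\emph{Step 3: decay.} At such a point the solution is positive and $j\geq j_0$ beyond $Z$. By Lemma \ref{basic} and \eqref{Ub}, $(P,U,f)$ is bounded for large $z$. Every limit of its translates to infinity is a bounded solution on $\R$ of
\[
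P'=P(\gamma-P)-U,\qquad U'=U\big(f-(1+\chi)P\big),\qquad f'=(1-f)(f-\chi P),
\]
with $P\geq0$ and $0\leq f\leq1-j_0$.

Suppose that $U>0$ for such a limit. Since $(\log(U^\chi j^{1+\chi}))'=-f$, we get $\inf_{z\leq0}U>0$ and $\int_{-\infty}^0f<\infty$. The second equation then gives $\int_{-\infty}^0P<\infty$, and the first gives $\int_{-\infty}^0U<\infty$. This is a contradiction. Hence the original solution satisfies $U\to0$, and by \eqref{Ub} also $P\leq P_1<\gamma$ for large $z$. The limit equations now force $P\equiv0$, and then $f\equiv0$. Thus $(P,U,f)\to0$ and $U'/U\to0$.

A bounded solution of $g'=bg-h$, with $b(z)\to b_\infty>0$, is given by $g(z)=\int_z^\infty e^{-\int_z^sb}h(s)\,ds$. Applying this to \eqref{P} and \eqref{f}, we find
\[
P=\frac U\gamma-\frac\alpha z+o\Big(U+\frac1z\Big),\qquad f=\chi P-\frac{1+\alpha}z+o\Big(U+\frac1z\Big).
\]
So $u'/u=-U/\gamma-1/z+o(U+1/z)\leq-1/(2z)$ for large $z$. Therefore $u=O(z^{-1/2})$, $|P|+|f|=O(1/z)$ and $u'=O(z^{-3/2})$. Finally, the bounded function $g=zP+\alpha$ satisfies $g'=\gamma g+O(z^{-1/2})$. Hence $g$ and $zP'=g'-P$ are $O(z^{-1/2})$, which completes \eqref{decay}.
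\end{proof}

\subsection{Profiles in High Dimensions}
\begin{proposition}\label{high}
If $\gamma(1+\chi)>1$, a profile exists for all sufficiently large $n$.
\end{proposition}
\begin{proof}
In this proof, constants depend only on $\chi$ and $\gamma$, and $n$ is large. Fix
\[
\max\{1,1/\gamma\}<\xi_1<\dots<\xi_6<1+\chi .
\]
Since $\chi\gamma>1-\gamma$, we can choose $b>1/\chi$ with $b(1-\gamma)<\gamma$. Put
\[
A=\frac{23}{\chi b-1},\qquad P_A=\frac{bA}n,\qquad z_i=n\xi_i,\qquad\e=e^{-n^{4/5}},\qquad\vartheta=n^{-1/4}.
\]
Suppose that there is no profile. The continuous function
\[
\Phi=\max\Big\{\frac\alpha A,\ \frac1\e\max_{[0,z_3]}u\Big\}
\]
tends to $0$ as $\alpha\to0$ and exceeds $1$ at $\alpha=n-1$. By Proposition \ref{shoot}, some positive solution has $\Phi=1$. We show that this is impossible.

\emph{Step 1: an upper bound for $P$.} For $\ell\in\{P_A,n^{-2}\}$ and $z'\leq z_3$, we claim that
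\begin{equation}\label{persist}
P(z')\geq2\ell\quad\Longrightarrow\quad P\geq\ell\ \text{ on }[z',z_3].
\end{equation}
We may assume that $z'$ is the first point where $P\geq2\ell$. Then \eqref{P} gives $\gamma\alpha\geq2\ell X_+$, where $X=n-(\gamma-2\ell)z'$. At any $z\in(z',z_3]$ with $P=\ell$, we get $zP'\geq\ell X_++z\ell^2-\e$. This is positive, because $z\geq1$ or $X\geq1$. So \eqref{persist} holds.

Next, $P\geq P_A$ cannot hold on all of $[n,n+\sqrt n]$. Otherwise \eqref{f} would give there
\[
f'\leq\frac{1+A-\chi bA}n+\frac{2|f|}{\sqrt n}-f^2\leq-\frac{20}n-\frac{f^2}2,
\]
and this inequality has no solution on an interval longer than $\pi\sqrt{n/10}<\sqrt n$. By \eqref{persist},
\begin{equation}\label{Pup}
P<2P_A\quad\text{on }[0,n].
\end{equation}

Suppose that $\alpha=A$. Then $P>0$ on $[0,z_3]$. Wherever $|z-n|\leq\sqrt n$ and $P\leq P_A$, we have $zP'\geq\gamma A-(1-\gamma)_+bA-o(1)\geq\kappa$. So $P$ reaches $P_A$ before $z=n$ and stays above it until $n+\sqrt n$, which we have just excluded. Hence $\alpha<A$, and
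\begin{equation}\label{umax}
\max_{[0,z_3]}u=\e .
\end{equation}

\emph{Step 2: lower bounds.} We claim that
\begin{equation}\label{low}
P\geq-C\vartheta^2\ \text{ and }\ f\geq-C\vartheta\ \text{ on }[0,\infty),\qquad j\geq\kappa\ \text{ on }[n,z_6].
\end{equation}
On $[0,n/\gamma-1]$ we have $P>-\sqrt\e$, since at that level $zP'\geq\gamma\sqrt\e-(1+z)\e>0$. Beyond this interval, $P'\leq C/n-P^2/2$ whenever $P<0$. As $P$ stays finite, the first bound follows.

On $[0,n(1-2\vartheta)]$ we have $f>-\vartheta$, since at that level \eqref{Pup} gives $zf'\geq n\vartheta^2-C>0$. Beyond this interval, $f'\leq C\vartheta^2-f^2/2$ whenever $f<0$. This gives the second bound. The third holds because \eqref{jm} gives $j'\geq\kappa-Cj$ on $[n/2,z_6]$.

\emph{Step 3: $f$ and $P$ are small on average.} Since $\xi_6<1+\chi$, identity \eqref{Lam} and \eqref{low} imply
\[
\big(\log(u^\chi j^{1+\chi})\big)'\geq\kappa|f|-C\vartheta\quad\text{on }[n,z_6].
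\]
Here $\log j$ is bounded. We integrate this inequality to estimate $\int|f|$, and then use \eqref{u} and \eqref{low} to estimate $\int|P|$. For $n\leq z'\leq z\leq z_6$, the result is
\begin{equation}\label{key}
\kappa\int_{z'}^z\big(|f|+|P|\big)\leq\log\frac{u(z)}{u(z')}+C+C\vartheta(z-z').
\end{equation}

Fix $z'\in[n,z_5]$ and let $Y(z)=\frac1n\int_{z'}^zu$. Since $P$ is bounded, integrating \eqref{P} gives $Y\leq C+C\int_{z'}^z|P|$. On $[z',z'+1/\vartheta]$, inequality \eqref{key} then yields $Y'\geq\kappa n^{-1}u(z')e^{\kappa Y}$. As $Y$ is finite there, $u(z')\leq Cn\vartheta$. Thus
\begin{equation}\label{uup}
u\leq Cn^{3/4}\quad\text{on }[n,z_5].
\end{equation}

On $[0,n]$ we have $u'/u\geq-C\vartheta$, by \eqref{Pup} and \eqref{low}. With \eqref{umax} and \eqref{key}, this gives $u(z_3)\geq\e\exp(-Cn^{3/4})$. One more application of \eqref{key} shows that
\begin{equation}\label{small}
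\int_{z_3}^{z_5}\big(|f|+|P|\big)\leq Cn^{4/5}=o(n).
\end{equation}

\emph{Step 4: the contradiction.} Fix $\eta>0$ and then $P_0>0$, independent of $n$, such that
\[
\chi P_0<\eta\,(1-1/\xi_1-\eta),\qquad P_0<\gamma-1/\xi_1 .
\]
On $[z_1,z_5]$ we have $P'\geq\kappa P-u/z$ whenever $0\leq P\leq P_0$. By \eqref{uup}, once $P\geq P_0$ in this interval, it remains so until $z_5$. Hence \eqref{small} forces $P<P_0$ on $[z_1,z_4]$.

If $P\geq2n^{-2}$ somewhere in $[0,z_2]$, then \eqref{persist} gives $P\geq n^{-2}$ and $P'\geq\kappa P$ on $[z_2,z_3]$. This is incompatible with $P<P_0$. So $P<2n^{-2}$ on $[0,z_2]$, and there
\[
f'\geq\frac1{2z}+\Big(1-\frac nz-f\Big)f\qquad\text{whenever }f\geq0 .
\]
Consequently $f>0$ on $[0,z_2]$, and $f'\geq\kappa(f+1/n)$ on $[z_1,z_2]$ whenever $f\leq\eta$. It follows that $f(z_2)\geq\eta$. On $[z_2,z_4]$, the choice of $P_0$ gives $f'>0$ at $f=\eta$. Hence $f\geq\eta$ on $[z_3,z_4]$, contradicting \eqref{small}.
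\end{proof}

\subsection{Profiles for Strong Repulsion}
\begin{proposition}\label{seven}
If $n\geq7/2$ and $\gamma>0$, a profile exists for all sufficiently large $\chi$.
\end{proposition}
\begin{proof}
Here constants depend only on $n$ and $\gamma$. Suppose that there is no profile along a sequence $\chi\to\infty$. Fix a small $\beta>0$. Proposition \ref{shoot} provides positive solutions with $\alpha=\beta/\chi$ and $\chi a\leq2\gamma\beta$.

The system for $(\chi P,\chi u,f)$ depends continuously on $1/\chi$. Along a subsequence, $(\chi P,\chi u/(\gamma z),f)$ therefore converges to a solution $(Q,w,f)$ of
\begin{equation}\label{limit}
Q'=\gamma(Q-w)+\frac{\gamma\beta-nQ}z,\qquad w'=w\Big(f-Q-\frac1z\Big),\qquad f'=j(f-Q)+\frac{1-nf}z,
\end{equation}
with $w\geq0$ and $j=1-f>0$. For small $\beta$ it exists beyond $2n/\gamma$. There Lemma \ref{basic}(iii) gives $Q,f\geq-C/z$. Hence $w$ and $Q$ grow at most exponentially, and the solution is global.

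As $\beta\to0$, the function $f$ converges locally uniformly to the solution of $zf'=1-nf+zf(1-f)$, $f(0)=1/n$, which tends to $1$ at infinity. So there are points $Z_\beta\to\infty$ with $f(Z_\beta)>1/2$.

Put $M=wj$ and $\Psi=Q/\gamma-\log j$. For large $z$,
\begin{equation}\label{MPsi}
zM'=\Big(\frac{n-1}j-n-1\Big)M,\qquad\Psi'\leq f-w+\frac Cz,\qquad\Psi\geq\frac Q\gamma-C\geq-C .
\end{equation}
If $w\equiv0$, then $Q$ is positive and grows exponentially, contradicting \eqref{MPsi}. So $w>0$. Where $f\geq9/20$, we have
\[
zM'\geq\frac{9n-31}{11}M\geq\frac M{22};
\]
this is the only use of $n\geq7/2$. If $f>9/20$ on $[Z_\beta,\infty)$, then $w\geq M\to\infty$, again contradicting \eqref{MPsi}. Thus there are first points $\zeta_1<\zeta_2$ beyond $Z_\beta$ where $f=1/2$ and $f=9/20$, respectively. They satisfy
\[
f'(\zeta_i)\leq0,\qquad M(\zeta_2)\geq M(\zeta_1).
\]

Since $(\log j)'\geq Q-C$, $j(\zeta_i)\geq1/2$ and $j\leq2$, we have $\int_{\zeta_i}^{\zeta_i+2}|Q|\leq C$. On $[\zeta_i,\zeta_i+2]$, system \eqref{limit} then shows that $w$ is comparable to $w(\zeta_i)$, and that $Q(z)=Q(\zeta_i)-\gamma\int_{\zeta_i}^zw+O(1)$. Hence $w(\zeta_i)$ and $Q(\zeta_i)$ are bounded independently of $\beta$.

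Now translate $\zeta_i$ to $0$ and let $\beta\to0$ along a subsequence. For $i=1,2$ we obtain a solution on $[0,\infty)$ of
\[
Q'=\gamma(Q-w),\qquad w'=w(f-Q),\qquad f'=j(f-Q),
\]
with $Q,f\geq0$ and $Q(0)\geq f(0)$. The product $wj$ equals a constant $M_i$, and $M_2\geq M_1$. If $Q(0)>w(0)$, then $Q$ increases while $w$ and $f$ do not, and $f$ becomes negative. Therefore
\[
f(0)\leq Q(0)\leq M_i/j(0).
\]
For $i=1$ this gives $M_1\geq1/4$. For $i=2$ we then have
\[
\Psi\geq0,\qquad\Psi'=f-w=-\frac{(f-\frac12)^2+M_2-\frac14}{j}\leq0 .
\]
So $M_2=1/4$ and the orbit is precompact in $\{j>0\}$. By LaSalle's principle, $(Q,f)\to(\frac12,\frac12)$, and thus $\Psi\to\frac1{2\gamma}+\log2$. But $j(0)=11/20$ and $Q(0)\leq5/11$, so $\Psi(0)$ is smaller than this limit. This contradicts $\Psi'\leq0$.
\end{proof}

\section{Finite-time Blowup in a Ball}
\subsection{The Linearized System}
We work on the time interval $[-T,0)$ with $T\leq1$. For a radial solution of \eqref{ks}, the pair $W=(u,q)$ satisfies
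\begin{equation}\label{W}
W_t=\A W+N(W)+(u/\gamma,0),\qquad\partial_\nu u=0,\ \ q=0\ \text{ on }\partial\Omega,
\end{equation}
where
\begin{align*}
\A W&=\Big(\Delta u,\ \tfrac1\gamma(\Delta q+\nabla u)\Big),\\
N(W)&=\Big((2+\chi)q\cdot\nabla u+\big(1+\chi-\tfrac1\gamma\big)u(\nabla\cdot q+|q|^2)-\tfrac1\gamma u^2,\ \tfrac1\gamma\nabla|q|^2\Big).
\end{align*}
All pairs below are radial, meaning that $u(Ox)=u(x)$ and $q(Ox)=Oq(x)$ for orthogonal $O$. Evolution equations are understood in the mild sense. We use the scaling-invariant norms
\[
\|W\|_{0,t}=|t|\,\|u\|_\infty+|t|^{1/2}\|q\|_\infty,\qquad\|W\|_{1,t}=\|W\|_{0,t}+|t|^{1/2}\|\nabla W\|_{0,t}.
\]
For bounded times, the heat semigroup satisfies $\|e^{t\Delta}g\|_\infty+\sqrt t\,\|\nabla e^{t\Delta}g\|_\infty\leq C\|g\|_\infty$. This holds on $\R^d$, and on $\Omega$ with Dirichlet or Neumann conditions. Since $\A$ is triangular, on both domains we obtain
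\begin{equation}\label{free}
\|e^{(t-s)\A}W\|_{1,t}\leq C\Big(\frac{|t|}{|s|}\Big)^{1/2}\Big(1+\frac{|t|^{1/2}}{(t-s)^{1/2}}\Big)\|W\|_{0,s},\qquad-1\leq s<t<0 .
\end{equation}

Under either hypothesis of Theorem \ref{TH3}, Propositions \ref{high} and \ref{seven} provide a profile. Then
\[
W_*(x,t)=\frac1{|t|}\Big(u(z),\ \frac x2P(z)\Big),\qquad z=\frac{|x|^2}{4|t|},
\]
solves $W_t=\A W+N(W)$ on $\R^d\times(-\infty,0)$. By \eqref{decay},
\begin{equation}\label{tail}
|W_*(x,-1)|+|\nabla W_*(x,-1)|\leq\frac C{1+|x|}.
\end{equation}
Let $\B=N'(W_*)$. This is a first-order operator with $\|\B w\|_{0,t}\leq C|t|^{-1}\|w\|_{1,t}$. Since $N$ has no linear terms, the coefficients of $\B$ vanish at spatial infinity. For $\omega\in(0,\frac14)$, put
\[
\|w\|_X=\sup_{-T\leq t<0}|t|^{-\omega}\|w(t)\|_{1,t},\qquad\|g\|_Y=\sup_{-T\leq t<0}|t|^{1-\omega}\|g(t)\|_{0,t}.
\]

\begin{lemma}\label{lin}
There are $\omega\in(0,\frac14)$ and $C,L>0$, independent of $T$, with the following property. For each continuous $g$ with bounded spatial support and $\|g\|_Y<\infty$, the equation
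\[
\phi_t=\A\phi+\B\phi+g\quad\text{in }\R^d\times(-T,0)
\]
has a solution, depending linearly on $g$, such that $\|\phi\|_X\leq C\|g\|_Y$ and $\phi(-T)$ is smooth and supported in $\{|x|\leq L\sqrt T\}$.
\end{lemma}
\begin{proof}
By scaling, we may take $T=1$. Let $\mathcal X$ be the space of radial $C^1$ pairs that vanish at infinity together with their gradients. For $\lambda\in(0,\frac12)$, let $S:\mathcal X\to\mathcal X$ be the evolution under $\A+\B$ from time $-1$ to time $-\lambda$, followed by the rescaling
\[
(u,q)\mapsto\big(\lambda u(\sqrt\lambda\,\cdot),\sqrt\lambda\,q(\sqrt\lambda\,\cdot)\big).
\]
Define $S_0$ in the same way with $\B=0$. By \eqref{free}, we can fix $\lambda$ so that $\|S_0\|<\lambda^{1/4}$.

By Duhamel's formula and \eqref{tail}, $S-S_0$ maps the unit ball to a bounded subset of $C^{1,1/2}$ whose elements, with their gradients, decay uniformly at infinity. So $S-S_0$ is compact. The spectrum of $S$ in $\{|\zeta|\geq\lambda^{1/4}\}$ therefore consists of finitely many eigenvalues of finite multiplicity. Choose $\omega\in(0,\frac14)$ so that none has modulus $\lambda^\omega$. Let $\Pi$ be the spectral projection for $\{|\zeta|>\lambda^\omega\}$. By density, there is a finite-dimensional space $\mathcal V\subset C_c^\infty\cap\mathcal X$ that $\Pi$ maps isomorphically onto $\Pi\mathcal X$.

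The rescaled values $\phi_k$ of a solution at the times $-\lambda^k$ satisfy $\phi_{k+1}=S\phi_k+h_k$. Here $h_k$ depends only on $g$, linearly, and $\|h_k\|\leq C\lambda^{k\omega}\|g\|_Y$. Choose $\phi_0\in\mathcal V$ with $\Pi\phi_0=-\sum_{i\geq0}S^{-i-1}\Pi h_i$. Then
\[
\phi_k=S^k(1-\Pi)\phi_0+\sum_{i<k}S^{k-1-i}(1-\Pi)h_i-\sum_{i\geq k}S^{k-1-i}\Pi h_i .
\]
The spectral gap gives $\|\phi_k\|\leq C\lambda^{k\omega}\|g\|_Y$. Rescaling the estimate on $[-1,-\lambda]$ covers the intermediate times.
\end{proof}

\subsection{Proof of Theorem \ref{TH3}}
Choose radial cutoffs $\eta,\tilde\eta\in C_c^\infty(\Omega;[0,1])$, with $\eta=1$ near the origin and $\tilde\eta=1$ on $\operatorname{supp}\eta$. From now on, $X$ and $Y$ denote the spaces of continuous radial pairs on $\overline\Omega\times[-T,0)$ with the above norms, where gradients are also continuous in $X$. Constants are independent of $T$.

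Given $g\in Y$, let $\psi$ solve $\psi_t=\A\psi+g$ in $\Omega$, with $\psi(-T)=0$ and the boundary conditions of \eqref{W}. Since $\omega<\frac12$, estimate \eqref{free} gives $\|\psi\|_X\leq C\|g\|_Y$. Let $\phi$ be the solution from Lemma \ref{lin} with source $\eta\B\psi$, and put $Gg=\psi+\tilde\eta\phi$. Then $G:Y\to X$ is bounded, $Gg$ satisfies the boundary conditions, and
\[
(\partial_t-\A-\B)Gg=g-Eg,\qquad Eg=(1-\eta)\B\psi+[\A+\B,\tilde\eta]\phi .
\]
By \eqref{tail}, the first term of $Eg$ gains a factor $|t|^{1/2}$ over the scaling-invariant bound. So does the commutator, because each of its terms contains a derivative of $\tilde\eta$. Hence
\[
\|Eg\|_{0,t}\leq C|t|^{-1/2}\big(\|\psi\|_{1,t}+\|\phi\|_{1,t}\big),\qquad\|Eg\|_Y\leq CT^{1/2}\|g\|_Y .
\]

Put $W_0=\eta W_*+(1-\eta)(1,0)$. By \eqref{tail}, $\|W_0-W_*\|_{1,t}\leq C|t|^{1/2}$. The pair $W=(u,q)=W_0+w$ solves \eqref{W} if $w$ satisfies the boundary conditions and
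\[
(\partial_t-\A-\B)w=\mathcal R(w):=N(W_0+w)-\B w+(u/\gamma,0)-(\partial_t-\A)W_0 .
\]
The equation for $W_*$ gives $(\partial_t-\A)W_0=\eta N(W_*)-[\A,\eta](W_*-(1,0))$. Therefore $\|\mathcal R(0)\|_{0,t}\leq C|t|^{-1/2}$. Since $N$ is a polynomial in $(W,\nabla W)$ that respects the scaling, we have
\[
\|\mathcal R(0)\|_Y\leq CT^{1/2-\omega},\qquad\|\mathcal R(w)-\mathcal R(\tilde w)\|_Y\leq CT^\omega\|w-\tilde w\|_X
\]
for $w,\tilde w$ in the unit ball of $X$. For small $T$, the map $g\mapsto Eg+\mathcal R(Gg)$ is thus a contraction on a ball of radius $CT^{1/2-\omega}$ in $Y$. Its fixed point yields a solution $W=W_0+Gg$ of \eqref{W} on $[-T,0)$ with
\begin{equation}\label{close}
\|W(t)-W_0(t)\|_{1,t}\leq CT^{1/2-\omega}|t|^\omega .
\end{equation}

The difference $W(-T)-W_0(-T)$ is smooth and supported in $\{|x|\leq L\sqrt T\}$. On this set the first component of $W_0(-T)$ is at least $\kappa/T$, and it is positive everywhere. So \eqref{close} gives $u(-T)>0$ in $\overline\Omega$ for small $T$. The radial field $q(-T)$ is the gradient of a smooth radial function $v$. Define
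\[
c_I=e^v,\qquad\rho_I=u(-T)e^v .
\]
These data are smooth, positive, and constant near $\partial\Omega$. Adding a constant to $v$ gives any prescribed mass.

Let $(\rho,c)$ be the classical solution of \eqref{ks} with these data at time $-T$. It is radial, so $(\rho/c,\nabla\log c)$ solves \eqref{W}. By uniqueness of $C^1$ mild solutions, this pair equals $W$ as long as both exist. On each interval $[-T,t]$ with $t<0$, the function $u$ is bounded. The equation $\gamma c_t=\Delta c+(u-1)c$ then bounds $c$, and hence $\rho$. By Lemma \ref{local}, the classical solution exists on all of $[-T,0)$.

Finally, \eqref{close} gives $|t|\,u(0,t)\to a>0$ as $t\nearrow0$, and $\rho\geq c_*u$. Shifting time by $T$ completes the proof.\qed

\end{document}
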